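\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\Sodd}{S_{\mathrm{odd}}}
\newcommand{\Seven}{S_{\mathrm{even}}}

\title[Low-lying zeros of quadratic twists]{Low-lying zeros of quadratic twists:\\
A short proof of the Fiorilli--Parks--S\"odergren estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fiorilli, Parks and S\"odergren evaluated the $1$-level density in the family of quadratic twists of an elliptic curve, counted with repetitions, with an error term smaller than the one predicted by the Ratios Conjecture. We derive their estimate from a single application of Poisson summation and the summation of geometric series, and we remove the factor $X^\varepsilon$ from the error term. The same lemmas give a sharper form of their conditional estimate. We also supply a term, coming from the prime $2$, which has to be added to their formula for certain curves.
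\end{abstract}

\maketitle

\section{Introduction}

Since Montgomery's work on pair correlation \cite{Mo}, random matrices have served as a model for the zeros of $L$-functions. According to Katz and Sarnak \cite{KS}, the zeros near the central point in a family of $L$-functions should be distributed like the eigenvalues near $1$ in a classical compact group. The Ratios Conjecture of Conrey, Farmer and Zirnbauer \cite{CFZ} refines this by predicting the lower order terms up to a square-root error. For quadratic twists of an elliptic curve, Fiorilli, Parks and S\"odergren \cite{FPS1} proved an unconditional formula whose error term is smaller still. The aim of this paper is to give a short proof of their theorem.

Let $E:y^2=x^3+ax+b$ be an elliptic curve over $\Q$ of conductor $N=N_E>1$, and let $\psi$ be the principal character modulo $N$. We write
$$
L(s,E)=\prod_p\Big(1-\frac{\alpha_E(p)}{p^s}\Big)^{-1}\Big(1-\frac{\beta_E(p)}{p^s}\Big)^{-1},
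\qquad s_E(p^j):=\alpha_E(p)^j+\beta_E(p)^j,
$$
normalized so that the central point is $\frac12$. Hasse's bound gives $|s_E(p^j)|\le2$. The twist $E_d:dy^2=x^3+ax+b$ depends, up to isomorphism, only on the square-free part $d'$ of $d$ (taken with the sign of $d$). The paper \cite{FPS1} works throughout with the twisting rules
\begin{equation}\label{twist}
N_{E_d}=N(d')^2,\qquad s_{E_d}(p^j)=\leg{d'}p^{j}s_E(p^j)\qquad\text{for }(d,N)=1,
\end{equation}
where $\leg{\cdot}{p}$ is the Kronecker symbol. We return to these rules in Remark \ref{remark two}.

Let $\phi$ and $w$ be nonzero even Schwartz functions, with $w\ge0$. We suppose that the Fourier transform $\widehat\phi(\xi):=\int_\R\phi(t)e^{-2\pi i\xi t}dt$ has compact support, and set $\sigma:=\sup(\operatorname{supp}\widehat\phi)>0$. For large $X$, put
$$
L:=\log\frac{NX^2}{(2\pi e)^2},\qquad
W(X):=\sum_{(d,N)=1}w\Big(\frac dX\Big),\qquad
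\widetilde w(x):=\sum_{\substack{n\ge1\\(n,N)=1}}w(n^2x).
$$
The $1$-level density of the family $\{E_d:(d,N)=1\}$ is
$$
\D(\phi;X):=\frac1{W(X)}\sum_{(d,N)=1}w\Big(\frac dX\Big)\sum_{\gamma_d}\phi\Big(\gamma_d\frac L{2\pi}\Big),
$$
where the numbers $\frac12+i\gamma_d$ are the nontrivial zeros of $L(s,E_d)$. The $\gamma_d$ are not assumed to be real.

Averages of this kind were used by Goldfeld \cite{Go} and Heath-Brown \cite{HB} to bound average ranks. Their lower order terms were derived from the Ratios Conjecture by Huynh, Keating and Snaith \cite{HKS}; the conjectured error term is $O_\varepsilon(X^{-1/2+\varepsilon})$. Fiorilli and Miller \cite{FM} went below the square-root level for the family of all Dirichlet characters, and the results of \cite{FPS1} were carried over to real characters in \cite[Theorem 1.3]{FPS2}. More recently, \v Cech \cite{Ce} and Gao and Zhao \cite{GZ} have proved cases of the Ratios Conjecture for quadratic families, assuming GRH and using multiple Dirichlet series.

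Our first statement is \cite[Theorem 1.6]{FPS1}, where the error term appears as $O_\varepsilon(X^{\eta(\sigma)+\varepsilon})$.

\begin{theorem}\label{main}
Let $E$, $w$ and $\phi$ be as above, with $\sigma<\frac12$. Let $m\ge1$ be the integer for which $\frac1{4m+2}\le\sigma<\frac1{4m-2}$, and put
$$
\eta(\sigma):=\min\Big(-1+2\sigma,\,-\frac{4m-1}{4m+1}\Big).
$$
Then, with an implied constant depending on $E$, $\phi$ and $w$,
\begin{align}
\D(\phi;X)={}&\frac{\widehat\phi(0)}{LW(X)}\sideset{}{^*}\sum_{(d,N)=1}\widetilde w\Big(\frac dX\Big)\log\frac{Nd^2}{(2\pi)^2}
-\frac2L\int_0^\infty\bigg(\frac{\widehat\phi(x/L)e^{-x}}{1-e^{-x}}-\widehat\phi(0)\frac{e^{-x}}x\bigg)dx\label{formula}\\
&-\frac2L\sum_{\ell\ge1}\sum_p\frac{s_E(p^{2\ell})\log p}{p^\ell}\,\widehat\phi\Big(\frac{2\ell\log p}L\Big)\Big(1+\frac{\psi(p)}p\Big)^{-1}
+C_E(\phi;X)+O\big(X^{\eta(\sigma)}\big).\notag
\end{align}
The star restricts $d$ to square-free values. The term $C_E(\phi;X)$ is zero whenever \eqref{twist} holds, and is given by \eqref{CE} in general.
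\end{theorem}

\begin{remark}\label{remark two}
The term $C_E$ does not appear in \cite{FPS1}, where the model $y^2=x^3+ax+b$ is assumed to be minimal and \eqref{twist} is asserted for all such curves. In fact, for these curves \eqref{twist} holds if and only if $N_{E_{-1}}=N_E$. This is so for $y^2=x^3-x$, but not for $y^2=x^3+1$. For the latter curve $C_E=\widehat\phi(0)(\log2)/L$, and the formula is false in general without this term. The issue is local at $2$ and does not affect the analysis. We therefore assume \eqref{twist} in Sections \ref{prelim}--\ref{conditional}, and treat all other curves in Appendix \ref{appendix}.
\end{remark}

The proof in \cite{FPS1} has two stages. The first rewrites the family in terms of square-free $d$ and the singular weight $\widetilde w$. It then estimates the resulting character sums by Mellin inversion, contour shifts and the convexity bound for Dirichlet $L$-functions (Lemmas 2.1, 2.3 and 2.5 there). The second uses M\"obius inversion, the evaluation of Gauss sums and Poisson summation to turn the sum over primes into a fourfold sum. This is estimated in three ranges, the last by the P\'olya--Vinogradov inequality (Lemmas 3.1--3.4 and Proposition 3.6 there).

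We keep the sum over all $d$ and treat one prime at a time. For the relevant primes we show that
\begin{equation}\label{idea}
\sum_{(d,N)=1}\leg{d'}pw\Big(\frac dX\Big)\ll\min\Big(\sqrt p,\frac X{p^{2m}}\Big).
\end{equation}
Summing \eqref{idea} over $p$ gives $\eta(\sigma)$ in one line, and covers all odd prime powers and all bad primes at once. The reason for the gain in simplicity is that the P\'olya--Vinogradov inequality, applied to the dual sum, only undoes Poisson summation: the trivial bound for the original sum gives the same saving. For even prime powers, we write $\leg{d'}p^2$ as an alternating sum over the powers of $p$ dividing $d$, which reduces its average to values of $W$. The first stage then disappears altogether. Apart from the explicit formula, which is also the starting point of \cite{FPS1}, we need only Poisson summation and the absolute value of a Gauss sum.

Several ingredients are due to others. The use of Poisson summation in this problem is traced in \cite{FPS1} to Iwaniec and to Katz and Sarnak. The first identity in \eqref{unfold} and the threshold $Q$ in \eqref{PQ} occur in the proofs of \cite[Lemmas 3.2 and 3.4]{FPS1}. Lemma \ref{poisson} is a standard smoothed form of the P\'olya--Vinogradov inequality (cf.\ \cite{LPS}), and we apply it directly to imprimitive characters, as is done in \cite{So,Ce}.

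The same lemmas give a conditional result. Following \cite{FPS1}, we write ECRH for the Riemann Hypothesis for the $L$-functions of all elliptic curves over $\Q$.

\begin{theorem}\label{second}
Assume ECRH and let $\sigma<1$. Define $m$ as in Theorem \ref{main} if $\sigma<\frac12$, and put $m=0$ otherwise. Then \eqref{formula} holds with the error term
$$
O\big(X^{-1+\min(\sigma,\frac1{4m+1})}(\log X)^6\big).
$$
\end{theorem}

This contains \cite[Theorem 1.9]{FPS1}, where the exponent is $-1+\min(\sigma,\frac1{4m})+\varepsilon$ for $m\geq1$ and $-1+\sigma+\varepsilon$ for $m=0$. It is stronger by a power of $X$ when $\frac1{4m+1}<\sigma<\frac1{4m-2}$.

\section{Preliminaries}\label{prelim}

Implied constants may depend on $E$, $\phi$ and $w$, but not on $X$, $Y$, $p$ or $k$. We put
\begin{equation}\label{PQ}
P:=e^{\sigma L}\asymp X^{2\sigma},\qquad Q:=X^{\frac2{4m+1}},
\end{equation}
so that $\min(P,Q)/X\asymp X^{\eta(\sigma)}$ when $\sigma<\frac12$.

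For a Schwartz function $g$ and $B\ge0$, we have
\begin{equation}\label{schwartz}
\sum_{n\ne0}|g(ny)|\ll_{g,B}y^{-1-B}\qquad(y>0).
\end{equation}
Indeed, for $y\le1$ we compare the sum with $\int_\R(1+x^2y^2)^{-1}dx=\pi/y$, and for $y>1$ we use $g(x)\ll|x|^{-2-B}$.

\subsection{Weighted character sums}

For a prime $p$ and $Y>0$, let
$$
A_p(Y):=\sum_{(d,N)=1}\leg dpw\Big(\frac dY\Big).
$$
The term $d=0$ is absent because $N>1$. Hence \eqref{schwartz} gives the trivial bound
\begin{equation}\label{trivial}
|A_p(Y)|\le W(Y)\ll Y\qquad(Y>0).
\end{equation}

\begin{lemma}\label{poisson}
Let $c:=\widehat w(0)\prod_{p\mid N}(1-\frac1p)>0$ and fix $B\ge0$. For all $Y>0$ and all primes $p$,
$$
W(Y)=cY+O\big(\min(Y,Y^{-1})\big),\qquad A_p(Y)\ll_B\sqrt p\,\Big(\frac pY\Big)^B.
$$
\end{lemma}

\begin{proof}
Let $f:\Z\to\mathbb C$ have period $q$, and put $G(h):=\sum_{t\bmod q}f(t)e(th/q)$, where $e(x):=e^{2\pi ix}$. Poisson summation in each residue class, followed by \eqref{schwartz}, gives
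\begin{equation}\label{poisson formula}
\sum_{d\in\Z}f(d)w\Big(\frac dY\Big)=\frac Yq\sum_{h\in\Z}G(h)\widehat w\Big(\frac{hY}q\Big)
=\frac YqG(0)\widehat w(0)+O_B\Big(\Big(\frac qY\Big)^B\max_h|G(h)|\Big).
\end{equation}
The first claim follows from \eqref{trivial} and the case $f=\psi$, $q=N$, $B=1$.

Now take $f(d)=\psi(d)\leg dp$, with $q=Np$ if $p$ is odd and $q=8N$ if $p=2$. This is a nonprincipal character modulo $q$, so $G(0)=0$, and it suffices to show that $G(h)\ll\sqrt p$. If $p\mid2N$, then $|G(h)|\le q\ll1$. Otherwise we write $t=pu+Nv$, with $u$ modulo $N$ and $v$ modulo $p$, and obtain
\begin{equation}\label{gauss}
G(h)=r(h)\leg{Nh}p\tau_p,\qquad r(h):=\sum_{u\bmod N}\psi(u)e\Big(\frac{uh}N\Big),\quad
\tau_p:=\sum_{v\bmod p}\leg vpe\Big(\frac vp\Big).
\end{equation}
Since $|r(h)|\le N$ and $|\tau_p|=\sqrt p$, we are done.
\end{proof}

The sums which occur in the explicit formula are
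$$
T_j(p):=\sum_{(d,N)=1}\leg{d'}p^jw\Big(\frac dX\Big)\qquad(j\ge1).
$$
They depend on $j$ only through its parity.

\begin{lemma}\label{key}
For every prime $p$ we have
\begin{enumerate}
\item[(i)] $T_2(p)=W(X)\big(1+\psi(p)/p\big)^{-1}+O(1)$;
\item[(ii)] $T_1(p)\ll\sqrt p$;
\item[(iii)] $T_1(p)\ll X/p^{2m}$, provided that $\sigma<\frac12$ and $p\le P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $d=p^vu$ with $p\nmid u$. Then $\leg{d'}p$ equals $\leg up$ if $v$ is even, and $0$ if $v$ is odd. Thus
$$
\leg{d'}p=\sum_{\substack{k\ge0\\p^{2k}\mid d}}\leg{d/p^{2k}}p,\qquad
\leg{d'}p^2=\sum_{\substack{k\ge0\\p^k\mid d}}(-1)^k.
$$
Summing against $\psi(d)w(d/X)$, and putting $Y_k:=X/p^{2k}$, we get
\begin{equation}\label{unfold}
T_1(p)=\sum_{k\ge0}\psi(p^k)A_p(Y_k),\qquad
T_2(p)=\sum_{k\ge0}(-1)^k\psi(p^k)W\Big(\frac X{p^k}\Big).
\end{equation}
The rearrangements are justified by \eqref{trivial}.

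(i) Insert the estimate for $W$ from Lemma \ref{poisson}. The main terms sum to $cX(1+\psi(p)/p)^{-1}$, and $cX=W(X)+O(1)$. The errors contribute $\ll\sum_k\min(X/p^k,p^k/X)\le4$.

(ii) If $Y_k<\sqrt p$, we use $A_p(Y_k)\ll Y_k$. If $Y_k>p$, we use $A_p(Y_k)\ll p^{3/2}/Y_k$, which is Lemma \ref{poisson} with $B=1$. In each case the bounds form a geometric progression with sum at most $2\sqrt p$. At most one $Y_k$ lies in $[\sqrt p,p]$, and for it we take $B=0$.

(iii) By the choice of $m$, we have $\frac1{2\sigma}=2m-1+\delta$ with $\delta>0$. Hence $p\le P$ implies $X\gg p^{2m-1+\delta}$. For $k<m$ it follows that $Y_k\gg p^{1+\delta}$, and Lemma \ref{poisson} with $B=\frac3{2\delta}$ yields
\begin{equation}\label{small k}
A_p(Y_k)\ll\frac1p\ll\frac X{p^{2m}}\qquad(0\le k<m,\ p\le P).
\end{equation}
By \eqref{trivial}, the remaining terms contribute $\ll\sum_{k\ge m}Y_k\ll X/p^{2m}$.
\end{proof}

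\subsection{The explicit formula}

Every elliptic curve over $\Q$ is modular \cite{BCDT}. Mestre's explicit formula for newforms of weight $2$ \cite[p.~215]{Me} therefore applies to $E_d$. With the test function $\widehat\phi(x/L)/L$, it states that
\begin{multline}\label{explicit}
\sum_{\gamma_d}\phi\Big(\gamma_d\frac L{2\pi}\Big)=\frac{\widehat\phi(0)}L\log\frac{N_{E_d}}{(2\pi)^2}
-\frac2L\int_0^\infty\bigg(\frac{\widehat\phi(x/L)e^{-x}}{1-e^{-x}}-\widehat\phi(0)\frac{e^{-x}}x\bigg)dx\\
-\frac2L\sum_p\sum_{j\ge1}\frac{s_{E_d}(p^j)\log p}{p^{j/2}}\,\widehat\phi\Big(\frac{j\log p}L\Big).
\end{multline}
We insert \eqref{twist} and average over $d$. After collecting the integers $d=n^2d'$ with a given $d'$, the first two terms become exactly the first two terms of \eqref{formula}. The third becomes
\begin{equation}\label{prime sum}
-\frac2{LW(X)}\sum_{p\le P}\sum_{j\ge1}\frac{s_E(p^j)\log p}{p^{j/2}}\,\widehat\phi\Big(\frac{j\log p}L\Big)T_j(p)=:\Seven+\Sodd,
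\end{equation}
where the sum is split according to the parity of $j$.

\section{The prime sum in $\D(\phi;X)$}

\begin{proof}[Proof of Theorem \ref{main}]
In \eqref{prime sum} we have $\log p\le\sigma L$, and $W(X)\gg X$ by Lemma \ref{poisson}. Hence, by Lemma \ref{key}(i), $\Seven$ differs from the third term of \eqref{formula} by
\begin{equation}\label{even}
\ll\frac1X\sum_{p\le P}\sum_{\ell\ge1}\frac1{p^\ell}\ll\frac{\log X}X.
\end{equation}
This is acceptable because $\eta(\sigma)>-1$. For $\Sodd$ we sum the geometric series over $j$, apply Lemma \ref{key}(ii) and (iii), and extend the sum from primes to all integers. Since $X=Q^{2m+1/2}$ and $2m+\frac12>1$, we obtain
$$
\Sodd\ll\frac1X\sum_{p\le P}\frac{|T_1(p)|}{\sqrt p}
\ll\frac1X\sum_{1\le n\le P}\min\Big(1,\Big(\frac Qn\Big)^{2m+\frac12}\Big)
\ll\frac{\min(P,Q)}X\ll X^{\eta(\sigma)}.
$$
This proves the theorem.
\end{proof}

\section{The prime sum under ECRH}\label{conditional}

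This section is needed only for Theorem \ref{second}. We use ECRH on both sides of the Poisson summation formula, as is done for the square-free family in \cite[Section 4]{FPS1}. For an integer $n\ne0$, put
$$
b_n(p):=\leg nps_E(p)\,\widehat\phi\Big(\frac{\log p}L\Big)\log p\quad\text{if }p\nmid2N,\qquad b_n(p):=0\quad\text{if }p\mid2N.
$$

\begin{lemma}\label{riemann}
Assume ECRH. Let $g$ be a Schwartz function, let $1\le x\le P$, and let $I\subset[1,x]$ be an interval. Suppose that $y:I\to\R$ is monotone and of constant sign, with $|y|\ge y_0\ge0$. Then, for all $n\neq0$,
$$
\sum_{p\in I}b_n(p)g(y(p))\ll_g\frac{x^{1/2}\log^2(|n|X)}{(1+y_0)^2},\qquad
\sum_{p\in I}\frac{b_n(p)}{\sqrt p}g(y(p))\ll_g\frac{\log^3(|n|X)}{(1+y_0)^2}.
$$
\end{lemma}

\begin{proof}
Under ECRH, the prime number theorem for $L(s,E_n)$ \cite[Theorem 5.15]{IK} gives
$$
\sum_{p^j\le t}s_{E_n}(p^j)\log p\ll t^{1/2}\log^2(2tN_{E_n})\qquad(t\ge1).
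$$
Here $N_{E_n}\ll n^2$, and $s_{E_n}(p)=\leg nps_E(p)$ for $p\nmid2nN$. The terms with $j\ge2$ or $p\mid2nN$ contribute $O(t^{1/2}\log(2t)+\log(2|n|))$. Therefore
$$
\sum_{p\le t,\ p\nmid2N}\leg nps_E(p)\log p\ll t^{1/2}\log^2(|n|X)\qquad(1\le t\le P).
$$
By partial summation, the same sum with an extra factor $p^{-1/2}$ is $O(\log^3(|n|X))$. On $I$, the supremum and the total variation of $t\mapsto\widehat\phi(\frac{\log t}L)g(y(t))$ are both $O_g((1+y_0)^{-2})$. Inserting this weight by partial summation gives both bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Put $Z:=\min(P,Q)$, so that $Z^{1/2}\asymp X^{\min(\sigma,\frac1{4m+1})}$. The estimate \eqref{even} still holds, so it suffices to prove that $\Sodd\ll Z^{1/2}L^6/X$. By Lemma \ref{key}(ii), the terms of $\Sodd$ with $j\ge3$ or $p\mid2N$ contribute $O(L/X)$. By \eqref{unfold}, the other terms add up to
$$
-\frac2{LW(X)}\sum_{k\ge0}\Sigma_k,\qquad\Sigma_k:=\sum_{p\le P}\frac{b_1(p)}{\sqrt p}A_p\Big(\frac X{p^{2k}}\Big).
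$$
We have $\sum_{k<m}\Sigma_k\ll1$ by \eqref{small k}. We also have $\sum_{k>\log X}\Sigma_k\ll1$ by \eqref{trivial}, since $\sum_{k>\log X}X/p^{2k}\ll p^{-2}$. It remains to show that $\Sigma_k\ll Z^{1/2}L^6$ for $m\le k\le\log X$.

Primes $p>Z$ occur only if $Z=Q$, and they satisfy $p^{2k}/X\ge Q^{2m}/X=Z^{-1/2}$. By the second bound of Lemma \ref{riemann}, their contribution to $\Sigma_k$ is
$$
\sum_{(d,N)=1}\ \sum_{Z<p\le P}\frac{b_d(p)}{\sqrt p}w\Big(\frac{dp^{2k}}X\Big)
\ll\sum_{d\ne0}\frac{\log^3(|d|X)}{(1+|d|Z^{-1/2})^2}\ll Z^{1/2}L^3.
$$

For $p\le Z$ we use the dual sum. Let $g(y):=y\widehat w(y)$. For $p\nmid2N$, equations \eqref{poisson formula} and \eqref{gauss} give
$$
A_p(Y)=\tau_p\sum_{h\ne0}\frac{r(h)}h\leg{Nh}pg\Big(\frac{hY}{Np}\Big).
$$
We may replace $\tau_p$ by $\sqrt p$ here. For $p\equiv1\bmod4$ this is Gauss's evaluation, and for $p\equiv3\bmod4$ the terms $h$ and $-h$ cancel, because $r$ and $\widehat w$ are even. Put $H:=Z^{2k+1}$, so that $\log H\ll L^2$. For $X\ge N$, the first bound of Lemma \ref{riemann} shows that the primes $p\le Z$ contribute
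$$
\sum_{h\ne0}\frac{r(h)}h\sum_{p\le Z}b_{Nh}(p)\,g\Big(\frac{hX}{Np^{2k+1}}\Big)
\ll Z^{1/2}\sum_{h\ge1}\frac{\log^2(hX)}{h(1+h/H)^2}\ll Z^{1/2}\log^3(HX)\ll Z^{1/2}L^6,
$$
as required.
\end{proof}

\appendix
\section{The contribution of the prime $2$}\label{appendix}

We now drop the assumption \eqref{twist}. Let $(d,N)=1$, and let $p$ be an odd prime. If $p\nmid d'$, the twist is unramified at $p$. It then preserves the conductor exponent and multiplies $\alpha_E(p)$ and $\beta_E(p)$ by $\leg{d'}p$. If $p\mid d'$, then $E_d$ is a tamely ramified twist of a curve with good reduction at $p$, so its conductor exponent is $2$ and its Euler factor is $1$.

Thus \eqref{twist} can fail only at $2$. The right-hand side of \eqref{explicit} exceeds the expression averaged in Section \ref{prelim} by
$$
\Delta(d):=\frac{\widehat\phi(0)}L\log\frac{N_{E_d}}{N(d')^2}
-\frac{2\log2}L\sum_{j\ge1}\frac{s_{E_d}(2^j)-\leg{d'}2^js_E(2^j)}{2^{j/2}}\,\widehat\phi\Big(\frac{j\log2}L\Big).
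$$
This is $O(1/L)$, and it depends only on the class of $d$ in $\Q_2^\times/(\Q_2^\times)^2$. We denote it by $\Delta_{\nu,u}$ when $d=2^{2k+\nu}n$, with $\nu\in\{0,1\}$ and $n\equiv u\bmod8$ odd. Define
\begin{equation}\label{CE}
C_E(\phi;X):=\sum_{u\in\{1,3,5,7\}}
\begin{cases}
\frac14\Delta_{0,u}&\text{if $N$ is even},\\[2pt]
\frac16\Delta_{0,u}+\frac1{12}\Delta_{1,u}&\text{if $N$ is odd}.
\end{cases}
\end{equation}
The estimates for $\Seven$ and $\Sodd$ made no use of \eqref{twist}. Hence the next lemma completes the proofs of Theorems \ref{main} and \ref{second} for all $E$.

\begin{lemma}
We have $W(X)^{-1}\sum_{(d,N)=1}w(d/X)\Delta(d)=C_E(\phi;X)+O(X^{-1})$.
\end{lemma}

\begin{proof}
For odd $u$, \eqref{trivial} and \eqref{poisson formula} with $q=8N$ give
$$
\sum_{n\equiv u\bmod8}\psi(n)w\Big(\frac nY\Big)=c'Y+O\big(\min(Y,Y^{-1})\big),
$$
where $c'=c/4$ if $N$ is even and $c'=c/8$ if $N$ is odd. If $N$ is even, only $k=\nu=0$ occurs, and each class has total weight $W(X)/4+O(1)$. If $N$ is odd, we take $Y=X/2^{2k+\nu}$ and sum over $k\geq0$. The class $(\nu,u)$ then has total weight $W(X)/(6\cdot2^\nu)+O(1)$.
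\end{proof}

Finally, we justify Remark \ref{remark two}. Suppose that the model $y^2=x^3+ax+b$ is minimal. Its discriminant and its invariant $c_4=-48a$ are even, so $E$ has additive reduction at $2$. Hence $4\mid N$ and $s_E(2^j)=0$. For odd $d$, the curve $E_d$ is a twist, unramified at $2$, of $E$ if $d\equiv1\bmod4$ and of $E_{-1}$ if $d\equiv3\bmod4$. It follows that \eqref{twist} holds if and only if $N_{E_{-1}}=N$, and that
$$
C_E(\phi;X)=\frac{\widehat\phi(0)}{2L}\log\frac{N_{E_{-1}}}N
-\frac{\log2}L\sum_{\ell\ge1}\frac{s_{E_{-1}}(2^{2\ell})}{2^\ell}\,\widehat\phi\Big(\frac{2\ell\log2}L\Big).
$$
The curve $y^2=x^3-x$ is isomorphic to its twist by $-1$. The curve $y^2=x^3+1$ has conductor $36$, whereas its twist $y^2=x^3-1$ has conductor $144$ (see the tables in \cite{Cr}). In this case $C_E=\widehat\phi(0)(\log2)/L$.

\end{document}
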